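\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\finish}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
{\LARGE Instability by linear approximation:\\[2mm] the problem of Chetaev.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider non-autonomous differential and difference equations whose linear part has a positive Lyapunov exponent $\lambda$. Chetaev asserted that the zero solution is then unstable if the linear part is regular. His proof has a gap, and Leonov and Kuznetsov left the assertion as an open problem. We settle it. If the nonlinearity has a bounded Taylor expansion of order $r$ and $\Omega$ is the central upper exponent, then $\lambda>\Omega/r$ implies instability, in any Banach space and without regularity. So the assertion is true for holomorphic and for uniformly $C^\infty$ nonlinearities. Millionshchikov's rotations show that the threshold is exact even for regular planar systems. So the assertion is false in every class of finite smoothness. As applications, a positive exponent implies instability of an individual orbit of a $C^\infty$ map and of a bounded unsteady Navier--Stokes flow.
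\end{abstract}

\section{Introduction}

The subject of this paper is the zero solution of a system
$$\dot x=A(t)x+f(t,x),$$
where $A$ is bounded and $f$ is of higher order in $x$. Such a system describes the deviations from any bounded motion of a smooth dynamical system. In applications one computes the greatest Lyapunov exponent $\lambda$ of the linear part, and a positive value is read as evidence that the motion is unstable.

The opposite case is well understood. Lyapunov [1] proved that $\lambda<0$ implies asymptotic stability when the linear part is regular. Perron [2] showed that regularity cannot be omitted, even for a quadratic $f$.

In the 1940s Chetaev published the companion statement: if the linear part is regular and $\lambda>0$, the zero solution is unstable (see [3]). This statement should not be confused with his theorem on auxiliary functions. Leonov found a gap in the proof. For regular systems with $|f(t,x)|\le K|x|^r$, $r>1$, Leonov and Kuznetsov obtain instability in the weaker sense of Krasovskii, that is, the failure of a bound $|x(t)|\le C|x(0)|$. They leave instability in the sense of Lyapunov open [4,5].

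Instability is known under additional assumptions. For a fixed map of a Banach space it follows from Henry's theorem [6, Theorem 5.1.5], which needs a remainder $O(|x|^r)$ with $r>1$; see [7] for a $C^1$ counterexample. The unstable manifolds of Pesin [8] and Ruelle [9] cover almost every orbit with respect to an invariant measure. For $C^\infty$ maps, Burguet [10] relates the exponents of Lebesgue almost every point to entropy. Interval maps are studied in [11]. For the Navier--Stokes equations, the linearization principle is known for steady and periodic flows [12,13]. These results do not apply to an arbitrary individual trajectory.

To our knowledge, the following questions have remained open.

\begin{enumerate}
\item Is Chetaev's assertion true for holomorphic nonlinearities, the classical setting of the theory?
\item Is it true for all nonlinearities with $|f(t,x)|\le K|x|^r$? If not, what is the exact condition on $\lambda$?
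\item Is every orbit of a smooth autonomous system with a positive exponent unstable?
\end{enumerate}

The difficulty is that a small solution may follow the linearization only until it reaches a size $e^{-o(t)}$. This can happen even for regular systems, while instability requires a fixed size. Beyond that moment the nonlinear terms are comparable with the linear ones.

We take our scheme from Kryzhevich and Nazarov [14]. Working on time scales, they control a nonlinearity by upper functions and the central upper exponent $\Omega$ (see [15]). They show that this control is exact by means of Millionshchikov's rotations [16], which they insert into a nonlinear term with cut-off functions. There the exponent proves stability and the rotations destroy it; their instability criterion for arbitrary small nonlinearities concerns constant matrices. Here the two tools exchange roles. We apply the upper function to the Taylor remainder of a family of solutions, and we use the rotations to cancel growth.

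Two further ideas come from elsewhere. At small scales the top derivative of a curve grows no faster than the derivative of the map, and the lower derivatives are controlled by inequalities of Landau--Kolmogorov type. This is the mechanism of Yomdin's theorem on volume growth [17]. Expansions of high order in the initial amplitude were used to prove instability of steady flows by Grenier [18].

The paper has two aims.

The first is to prove that $\lambda>\Omega/r$ implies instability when $f$ has a bounded Taylor expansion of order $r$. Letting $r\to\infty$, we answer questions 1 and 3 affirmatively for holomorphic and $C^\infty$ systems. Regularity turns out to be unnecessary, in contrast with Perron's example.

The second is to show that the threshold $\Omega/r$ is exact. This answers question 2 negatively, and also question 3 in finite smoothness.

Sections 2 and 3 contain definitions and a reduction to discrete time. The instability theorem is proved in Section 4. In Section 5 we construct the counterexamples. Section 6 is devoted to smooth maps and viscous flows. The details of the autonomous counterexample are given in the Appendix.

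\section{Exponents of linear systems}

Throughout, $X$ is a real Banach space and $B_\rho$ is its closed ball of radius $\rho$ centered at the origin. Time runs over $[0,\infty)$ or over $\{0,1,2,\dots\}$. Accordingly, we consider one of the systems
$$\dot x=A(t)x,\qquad\qquad x(t+1)=A(t)x(t). \eqno(2.1)$$
The operators $A(t)$ are uniformly bounded, and in the first case they depend continuously on $t$. They need not be invertible. We denote by $\Phi(t,s)$, $t\ge s$, the Cauchy operator of (2.1).

\head{Definition 2.1.} The \emph{Lyapunov exponent} of a vector $v$ and the \emph{greatest Lyapunov exponent} of (2.1) are
$$\lambda(v)=\limsup_{t\to\infty}\frac1t\log|\Phi(t,0)v|,\qquad
\lambda=\limsup_{t\to\infty}\frac1t\log\|\Phi(t,0)\|.$$
Both limits may be taken along integers. By the Banach--Steinhaus theorem, $\lambda=\sup_v\lambda(v)$.

\head{Definition 2.2 [15].} For a bounded measurable function $u$ put $U(t)=\int_0^tu$, or $U(t)=\sum_{k<t}u(k)$ in discrete time. We call $u$ an \emph{upper function} of (2.1) if, for some constant $C_u$,
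$$\|\Phi(t,s)\|\le C_u\,e^{U(t)-U(s)},\qquad t\ge s\ge0.$$
The \emph{central upper exponent} is
$$\Omega=\inf_u\,\limsup_{t\to\infty}U(t)/t,$$
where $u$ runs over all upper functions. Clearly $\lambda\le\Omega<+\infty$.

\head{Definition 2.3.} A system $\dot x=A(t)x$ in $\mathbb R^n$ is \emph{regular} if the sum of its $n$ Lyapunov exponents equals $\liminf_{t\to\infty}t^{-1}\int_0^t\operatorname{tr}A$.

\head{Theorem 2.4 (Lyapunov) [1,15].} \emph{Let $A(t)$ be a real, bounded, continuous triangular matrix. Suppose that each diagonal entry has a mean value $\lim_{t\to\infty}t^{-1}\int_0^ta_{ii}$. Then the system is regular, and these mean values are its Lyapunov exponents.}

\section{Nonlinear terms and types of stability}

We perturb (2.1) as follows:
$$\dot x=A(t)x+f(t,x),\qquad\qquad x(t+1)=A(t)x(t)+f(t,x(t)). \eqno(3.1)$$
In continuous time we assume that $f$ is continuous, and that solutions exist and can be continued while they stay near the origin. Uniqueness is not required.

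For a real number $r>1$ we write $m=\lceil r\rceil-1$, so that $m<r\le m+1$.

\head{Definition 3.1.} The function $f$ belongs to the class $\mathcal F_r$ if there are $\rho,K>0$ and $j$-linear maps $P_j(t):X^j\to X$, $2\le j\le m$, continuous in $t$ and of norm at most $K$, such that
$$\Big|f(t,x)-\sum_{j=2}^mP_j(t)(x,\dots,x)\Big|\le K|x|^r,\qquad t\ge0,\quad x\in B_\rho.$$
The sum is empty if $r\le2$. These classes decrease as $r$ grows, and we set $\mathcal F_\infty=\bigcap_r\mathcal F_r$.

\head{Remark 3.2.} The class $\mathcal F_r$ contains every $f$ with $|f(t,x)|\le K|x|^r$. Suppose now that $f$ and $\partial f/\partial x$ vanish at $x=0$. If the $C^r$ norm of $f(t,\cdot)$ on a fixed ball is bounded uniformly in $t$, and the derivatives are continuous in $t$, then $f\in\mathcal F_r$ by Taylor's formula. If $f$ is holomorphic in $x$ and uniformly bounded on a fixed complex ball, then $f\in\mathcal F_\infty$ by Cauchy's inequalities.

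\head{Definition 3.3.} The zero solution of (3.1) is \emph{stable} if for every $\varepsilon>0$ there is $\delta>0$ such that all solutions with $x(0)\in B_\delta$ stay in $B_\varepsilon$. Otherwise it is \emph{unstable}. It is \emph{asymptotically stable} if it is stable and all solutions with small $x(0)$ tend to zero.

\medskip
The next statement lets us treat both kinds of time together.

\head{Lemma 3.4.} \emph{Let $f\in\mathcal F_r$. There are $\rho_1,K_1>0$ and polynomial maps $\Pi_k(x)=\sum_{j=2}^m\Pi_{k,j}(x,\dots,x)$, $k=0,1,\dots$, with $\|\Pi_{k,j}\|\le K_1$, such that every solution of $(3.1)$ with $x(k)\in B_{\rho_1}$ satisfies}
$$|x(k+1)-\Phi(k+1,k)x(k)-\Pi_k(x(k))|\le K_1|x(k)|^r. \eqno(3.2)$$

\head{Proof.} In discrete time this is Definition 3.1. In continuous time let $y$ solve
$$\dot y=A(t)y+\sum_{j=2}^mP_j(t)(y,\dots,y),\qquad y(k)=x(k).$$
For small $x(k)$, Gr\"onwall's inequality on $[k,k+1]$ gives first $|x(t)|+|y(t)|\le C|x(k)|$ and then $|x(t)-y(t)|\le C|x(k)|^r$.

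In the complexification of $X$, the Picard iterations for $y$ converge uniformly for $y(k)$ in a ball that does not depend on $k$. Hence $y(k+1)$ is a uniformly bounded holomorphic function of $y(k)$, with linear part $\Phi(k+1,k)$. Let $\Pi_k$ be the sum of its Taylor terms of degrees $2,\dots,m$. Cauchy's inequalities bound these terms and show that the remainder is $O(|y(k)|^{m+1})$, uniformly in $k$. \finish

\section{Instability. Interpolation approach}

In this section we bound the linearization by the size of nonlinear solutions. Fix $q\in(0,1)$.

\head{Definition 4.1.} A set $Z\subset(0,1]$ is \emph{thick} if it meets $[qs,s]$ for every $s\in(0,1]$.

\head{Theorem 4.2.} \emph{Let $f\in\mathcal F_r$, $1<r<\infty$, let $u$ be an upper function, and let $\eta>0$. There exist $\varepsilon,C>0$ with the following property. Let $v\in X$, let $n\in\mathbb N$, and let $Z$ be thick. Suppose that for each $\sigma\in Z$ a solution $x(t,\sigma)$ of $(3.1)$ with $x(0,\sigma)=\sigma v$ stays in $B_\varepsilon$ for $0\le t\le n$. Then
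$$|\Phi(n,0)v|\le C\Big(\sup_{\sigma\in Z}|x(n,\sigma)|\Big)^{1-1/r}\Big(|v|\,e^{U(n)+\eta n}\Big)^{1/r}. \eqno(4.1)$$
The constants $\varepsilon$ and $C$ depend only on $r,q,\eta,\rho_1,K_1,C_u$ and $\sup|u|$.}

\medskip
The proof uses a discrete form of the Landau--Kolmogorov inequality.

\head{Lemma 4.3.} \emph{Let $Z$ be thick, let $y$ map $Z$ to a normed space, and let $p(\sigma)=\sum_{j=1}^mc_j\sigma^j$ have coefficients in that space. Suppose that $0<b\le M$ and
$$|y(\sigma)|\le b,\qquad |y(\sigma)-p(\sigma)|\le M\sigma^r,\qquad \sigma\in Z.$$
Put $s=(b/M)^{1/r}$. Then $|c_j|s^j\le C_1b$ for all $j$, where $C_1$ depends only on $q$ and $m$.}

\head{Proof.} Since $s\le1$, we can choose numbers $\tau_i\in[q^{2i+1},q^{2i}]$, $0\le i<m$, with $s\tau_i\in Z$. Then
$$\Big|\sum_{j=1}^m(c_js^j)\tau_i^j\Big|=|p(s\tau_i)|\le b+Ms^r=2b.$$
The chosen intervals are compact, disjoint and do not contain $0$. So the Vandermonde matrices $(\tau_i^j)$ have uniformly bounded inverses. \finish

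\head{Proof of Theorem 4.2.} We may assume $v\ne0$. Write
$$A_k=\Phi(k+1,k),\qquad u_k=U(k+1)-U(k),\qquad x_k(\sigma)=x(k,\sigma).$$

\head{1.} Introduce the norms
$$|x|_k=\sup_{l\ge k}|\Phi(l,k)x|\,e^{U(k)-U(l)},$$
where $l$ is an integer. They satisfy
$$|x|\le|x|_k\le C_u|x|,\qquad |A_kx|_{k+1}\le e^{u_k}|x|_k. \eqno(4.2)$$
The estimates of Lemma 3.4 hold in these norms with $K_1$ replaced by $C_uK_1$. We require $\varepsilon<\rho_1$ and $C_u\varepsilon\le1$. Below, $C$ denotes constants that do not depend on $k,n,v,Z$ or $\varepsilon$.

Put $M_k=|v|_0\,e^{U(k)+\eta k}$. We claim that for $0\le k\le n$ there is a polynomial $p_k(\sigma)=\sum_{j=1}^mc_{k,j}\sigma^j$ with $c_{k,1}=\Phi(k,0)v$ such that
$$|x_k(\sigma)|_k\le M_k,\qquad |x_k(\sigma)-p_k(\sigma)|_k\le M_k\sigma^r,\qquad\sigma\in Z. \eqno(4.3)$$
For $k=0$ take $p_0(\sigma)=\sigma v$.

\head{2.} Suppose that (4.3) holds for some $k<n$. Let $Q(\sigma)$ be the sum of the terms of degree at most $m$ in the polynomial $\Pi_k(p_k(\sigma))$, and set
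$$p_{k+1}=A_kp_k+Q,\qquad N=x_{k+1}-A_kx_k.$$
Since $Q$ has no terms of degree $0$ or $1$, we have $c_{k+1,1}=\Phi(k+1,0)v$. Moreover,
$$x_{k+1}-p_{k+1}=A_k(x_k-p_k)+(N-Q). \eqno(4.4)$$

Put
$$b=\min(C_u\varepsilon,M_k),\qquad s=(b/M_k)^{1/r},\qquad \tau=\sigma/s,\qquad \kappa=\min(r,2).$$
Then $|x_k(\sigma)|_k\le b\le1$ on $Z$, and $M_k\sigma^r=b\tau^r$. By Lemma 4.3, the coefficients of $p_k$ as a polynomial in $\tau$ are at most $C_1b$. Hence those of $\Pi_k(p_k)$ are at most $Cb^2$. By (3.2),
$$|N|_{k+1}\le C|x_k|_k^\kappa\le Cb^\kappa. \eqno(4.5)$$

Let $\sigma\in Z$ and $\tau\le1$. Then $|p_k|_k\le Cb\tau$ and $|x_k-p_k|_k\le b\tau^r$, so $|x_k|_k\le Cb\tau$. It follows that
\begin{align*}
|N-\Pi_k(x_k)|_{k+1}&\le Cb^r\tau^r,\\
|\Pi_k(x_k)-\Pi_k(p_k)|_{k+1}&\le Cb\,|x_k-p_k|_k\le Cb^2\tau^r,\\
|\Pi_k(p_k)-Q|_{k+1}&\le Cb^2\tau^{m+1}\le Cb^2\tau^r.
\end{align*}
If instead $\tau>1$, we use (4.5) together with $|Q|_{k+1}\le Cb^2\tau^m\le Cb^2\tau^r$. In both cases
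$$|N-Q|_{k+1}\le Cb^\kappa\tau^r=Cb^{\kappa-1}M_k\sigma^r. \eqno(4.6)$$

Recall that $b\le C_u\varepsilon$ and $\kappa>1$. We fix $\varepsilon$ so small that, for the constants in (4.5) and (4.6),
$$C(C_u\varepsilon)^{\kappa-1}\le(e^\eta-1)e^{-\sup|u|}.$$
Then (4.2), (4.4) and (4.6) give
$$|x_{k+1}-p_{k+1}|_{k+1}\le(e^{u_k}+Cb^{\kappa-1})M_k\sigma^r\le M_{k+1}\sigma^r.$$
Likewise, (4.5) and $b\le M_k$ give $|x_{k+1}|_{k+1}\le(e^{u_k}+Cb^{\kappa-1})M_k\le M_{k+1}$. This proves (4.3).

\head{3.} Apply Lemma 4.3 at time $n$, now with $b=\sup_Z|x_n(\sigma)|_n\le M_n$. If this supremum is zero, take $b>0$ and let it tend to zero. We obtain
$$|\Phi(n,0)v|\le|c_{n,1}|_n\le C_1b^{1-1/r}M_n^{1/r},$$
and (4.1) follows from (4.2). \finish

We come to the main result. Since $\lambda(v)\le\Omega$, its hypothesis forces $\lambda(v)>0$.

\head{Theorem 4.4.} \emph{Let $f\in\mathcal F_r$, $1<r<\infty$. If $\lambda>\Omega/r$, the zero solution of $(3.1)$ is unstable.}

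\emph{More precisely, let $\lambda(v)>\Omega/r$, $q\in(0,1)$ and
$$0<\mu<\frac{r\lambda(v)-\Omega}{r-1}.$$
There is $\varepsilon>0$ such that for infinitely many $n$ one can find $s\in(0,e^{-\mu n}]$ with the following property: every solution with $x(0)=\sigma v$, $qs\le\sigma\le s$, leaves $B_\varepsilon$ by time $n$.}

\head{Proof.} Choose an upper function $u$ and $\eta>0$ so that
$$(r-1)\mu+\limsup_{n\to\infty}U(n)/n+\eta<r\lambda(v). \eqno(4.7)$$
Take $\varepsilon$ from Theorem 4.2, and suppose that the conclusion fails for all large $n$. For such $n$, consider the set of $\sigma\in(0,1]$ for which some solution starting at $\sigma e^{-\mu n}v$ stays in $B_\varepsilon$ up to time $n$. This set is thick. Inequality (4.1) for the vector $e^{-\mu n}v$ yields
$$e^{-\mu n}|\Phi(n,0)v|\le C\varepsilon^{1-1/r}\big(|v|\,e^{-\mu n+U(n)+\eta n}\big)^{1/r}.$$
Taking logarithms, dividing by $n$ and passing to the upper limit, we contradict (4.7). The first assertion follows because $\lambda=\sup_v\lambda(v)$. \finish

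Since $\Omega<+\infty$, we may let $r\to\infty$. This gives Chetaev's assertion without the hypothesis of regularity.

\head{Corollary 4.5.} \emph{Let $f\in\mathcal F_\infty$; for instance, let $f$ be holomorphic as in Remark 3.2. If $\lambda>0$, the zero solution of $(3.1)$ is unstable. The second part of Theorem 4.4 holds whenever $0<\mu<\lambda(v)$.}

\head{Corollary 4.6.} \emph{Let $f\in\mathcal F_r$. Suppose that the zero solution is stable and that all solutions starting in some ball $B_\delta$ satisfy a common bound $|x(t)|\le Ce^{-\gamma t}$, $\gamma\ge0$. Then
$$\lambda\le\frac\Omega r-\Big(1-\frac1r\Big)\gamma.$$
In particular, $\lambda\le-\gamma$ if $f\in\mathcal F_\infty$.}

\head{Proof.} Fix $u$ and $\eta$. By stability, (4.1) applies with $Z=(0,1]$ to all sufficiently small $v$ and all $n$. Pass to exponents, and take the infimum over $u$ and $\eta$. \finish

\head{Remark 4.7.} For a constant operator in discrete time, $\lambda=\Omega$ is the logarithm of the spectral radius. The condition $\lambda>\Omega/r$ then reduces to $\lambda>0$ for every $r>1$. Thus Theorem 4.4 contains Henry's theorem.

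\section{Stability via Millionshchikov's rotations}

We now show that Theorem 4.4 cannot be improved. Millionshchikov turns a solution by a small angle towards a faster one and waits until the added component becomes significant. We let that component grow exactly to the size of the original one, and then use it to cancel the original. The turn is switched off near the origin, so the linearization does not see it.

Fix two $C^\infty$ functions. The first, $\varphi\ge0$, has compact support in $(0,1)$, has integral $1$ and is symmetric about $1/2$. The second, $\psi:\mathbb R\to[0,1]$, vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$.

\head{Theorem 5.1.} \emph{For every $r>1$ there is a system $\dot x=A(t)x+f(t,x)$ in $\mathbb R^2$ with $C^\infty$ right-hand side and bounded $A$ such that:
\begin{enumerate}
\item the linear part is regular, its exponents are $\pm1/2$, and $\Omega=r/2$;
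\item $|f(t,x)|\le K|x|^r$, and the $C^r$ norm of $f(t,\cdot)$ on $B_1$ is bounded uniformly in $t$;
\item the zero solution is asymptotically stable.
\end{enumerate}}

\head{Proof. 1. Construction.} For $k\ge1$ put
$$\varepsilon_k=\frac1{k+1},\qquad \rho_k=\frac{\varepsilon_{k+1}e^{-k}}3,\qquad t_k=k(k+1)-2.$$
Divide $[t_k,t_{k+1}]$ into four consecutive stages of lengths $1,k,1,k$. If the $i$-th stage is $[\alpha,\alpha+\ell]$, let $\varphi_{k,i}(t)=\ell^{-1}\varphi((t-\alpha)/\ell)$. This function has integral $1$. In coordinates $(x,y)$, consider
$$\dot x=a(t)x-c(t)y,\qquad \dot y=d(t)y+g(t,x), \eqno(5.1)$$
where, for $t\in[t_k,t_{k+1}]$,
\begin{align*}
a&=k\varphi_{k,4}, & d&=(r-1)\log(1/\rho_k)\,\varphi_{k,2}-r\log(1/\rho_{k+1})\,\varphi_{k,4},\\
c&=\varphi_{k,3}, & g&=\varphi_{k,1}\,\rho_k^{r-1}x\,\psi(x/\rho_k).
\end{align*}
Since $\log(1/\rho_k)=k+O(\log(k+1))$, the functions $a,c,d$ are bounded.

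The term $g$ vanishes for $|x|\le\rho_k$, so $|g|\le K|x|^r$. Write $g=\varphi_{k,1}\rho_k^rh(x/\rho_k)$ with $h(\xi)=\xi\psi(\xi)$. All derivatives of $h$ of positive order are bounded. Hence $|\partial_x^jg|\le C\rho_k^{r-j}$ for $1\le j\le m+1$. In particular, the derivatives up to order $m$ are bounded, and
$$|\partial_x^mg(t,x)-\partial_x^mg(t,x')|\le C\rho_k^{r-m}\min\big(1,|x-x'|/\rho_k\big)\le C|x-x'|^{r-m}.$$
This proves item 2.

\head{2. Stability.} Let
$$D_k=\{(x,y):|x|\le\varepsilon_k,\ |y|\le\rho_k^r\}.$$
Take a solution equal to $(x_0,y_0)\in D_k$ at time $t_k$, and write $\psi_0=\psi(x_0/\rho_k)$.

During the first two stages $x$ is constant. The first stage is the turn: it changes $y$ to $y_0+\rho_k^{r-1}x_0\psi_0$. The second multiplies $y$ by $\rho_k^{1-r}$ and produces
$$y_1=\rho_k^{1-r}y_0+x_0\psi_0,\qquad |y_1|\le\rho_k+\varepsilon_k\le2\varepsilon_k\le1.$$
The third stage keeps $y$ and replaces $x_0$ by
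$$x_1=x_0-y_1=x_0(1-\psi_0)-\rho_k^{1-r}y_0.$$
Since $1-\psi_0=0$ for $|x_0|\ge2\rho_k$, we have $|x_1|\le3\rho_k$. The fourth stage multiplies $x$ by $e^k$ and $y$ by $\rho_{k+1}^r$. As $3\rho_ke^k=\varepsilon_{k+1}$, the solution is in $D_{k+1}$ at time $t_{k+1}$. On the whole interval $[t_k,t_{k+1}]$ we have $\max(|x|,|y|)\le3\varepsilon_k$.

Thus the solutions starting in the neighborhood $D_1$ of the origin tend to zero uniformly. Together with continuous dependence on finite intervals, this gives item 3.

\head{3. Exponents.} The integrals of $a$ and $d$ over $[t_k,t_{k+1}]$ are $k$ and $-k+O(\log(k+1))$. The length of this interval is $2k+2=o(t_k)$. So $a$ and $d$ have mean values $1/2$ and $-1/2$. By Theorem 2.4 the linear part is regular with these exponents.

Estimating solutions in the maximum norm, we see that $u=\max(a,d)+c$ is an upper function. Its integral over $[t_k,t_{k+1}]$ is $rk+O(\log(k+1))$, whence $\Omega\le r/2$. The reverse inequality follows from Theorem 4.4, because the zero solution is stable and $\lambda=1/2$. \finish

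\head{Corollary 5.2.} \emph{Fix numbers $r>1$ and $0<\lambda\le\Omega$. The following statements are equivalent.
\begin{enumerate}
\item The zero solution is unstable for every system $(3.1)$ with exponents $\lambda,\Omega$ and $f\in\mathcal F_r$.
\item The zero solution is unstable for every planar differential system with a regular linear part, exponents $\lambda,\Omega$, and $|f(t,x)|\le K|x|^r$ near the origin.
\item $\lambda>\Omega/r$.
\end{enumerate}}

\head{Proof.} The first statement implies the second, and the third implies the first by Theorem 4.4. If $\lambda\le\Omega/r$, apply Theorem 5.1 with $\Omega/\lambda\ge r$ in place of $r$, and multiply the speed of time by $2\lambda$. This gives a counterexample to the second statement. \finish

The same effect occurs in autonomous systems. By the exponents of a trajectory we mean those of its variational equation. A trajectory is stable if all trajectories that start sufficiently close to it stay uniformly close to it at equal times.

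\head{Theorem 5.3.} \emph{For every integer $r\ge2$ and every $R>r$ there is a $C^r$ vector field on a four-dimensional manifold with a relatively compact, stable forward trajectory whose variational equation is regular and satisfies $\lambda>0$ and $\lambda\ge\Omega/R$.}

\medskip
The proof is given in the Appendix.

\section{Instability of smooth motions}

We first consider maps. Flows are covered by passing to the time-one map.

\head{Theorem 6.1.} \emph{Let $F$ be a $C^r$ map of a smooth Riemannian manifold to itself, $1<r<\infty$. Every relatively compact forward orbit with $\lambda>\Omega/r$ is unstable.}

\emph{If $F$ is $C^\infty$ and the manifold is compact, every orbit with $\lambda>0$ is unstable. Moreover, for $0<\mu<\mu'$ there is $\varepsilon=\varepsilon(F,\mu,\mu')>0$ with the following property. For every point $z$ whose orbit has $\lambda>\mu'$, there are $n_j\to\infty$ and points $z_j$ such that}
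$$\operatorname{dist}(z_j,z)\le e^{-\mu n_j},\qquad \max_{0\le k\le n_j}\operatorname{dist}(F^kz_j,F^kz)>\varepsilon.$$

\head{Proof.} Write $F$ in exponential charts centered at the points $F^kz$, and identify the tangent spaces isometrically with a Euclidean space. We get a discrete system (3.1) with $f\in\mathcal F_r$, and Theorem 4.4 gives the first assertion.

In the compact $C^\infty$ case, for each $r$ the constants of Definition 3.1 do not depend on $z$. The constant $u=\log\max(1,\sup\|DF\|)$ is an upper function with $C_u=1$ for all orbits. Take $\eta=1$ and choose $r$ with $(r-1)\mu+u+1<r\mu'$. Then (4.7) holds for a unit vector $v$ with $\lambda(v)>\mu'$. The value of $\varepsilon$ supplied by Theorem 4.2 is the same for all $z$. \finish

By Theorem 5.3, the factor $1/r$ in the first assertion cannot be decreased for integer $r$.

Next we turn to the Navier--Stokes equations in a bounded smooth domain of $\mathbb R^2$ or $\mathbb R^3$, with the no-slip condition and any external force. Let $H$ be the usual space of solenoidal $L^2$ fields, and let $\mathcal A$ be the Stokes operator multiplied by the viscosity. Fix $3/4<\beta<\beta'<1$, and put $X=D(\mathcal A^\beta)$. We use two standard facts, see [6]:
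\begin{itemize}
\item the convective term defines a bounded bilinear map $\mathcal B:X\times X\to H$;
\item $\|\mathcal A^\gamma e^{-t\mathcal A}\|_{H\to H}\le C_\gamma t^{-\gamma}$ for $t>0$ and $\gamma\ge0$.
\end{itemize}

\head{Theorem 6.2.} \emph{Let $V(t)$, $t\ge0$, be a solution that is continuous and bounded in $X$. Suppose that the equations linearized about $V$ have a positive Lyapunov exponent in $X$. Then there is $\varepsilon'>0$ such that solutions starting arbitrarily close to $V(0)$ in $X$ deviate from $V(t)$ by at least $\varepsilon'$ in $L^2$ at some later time.}

\head{Proof.} For $t\ge k$ the deviation $w$ satisfies
$$w(t)=e^{-(t-k)\mathcal A}w(k)-\int_k^te^{-(t-s)\mathcal A}\big[\mathcal B(V,w)+\mathcal B(w,V)+\mathcal B(w,w)\big](s)\,ds.$$
Complexify $X$, and equip $C([k,k+1],X)$ with the weight $e^{-L(t-k)}$, where $L$ is large. Since $t^{-\beta}$ is integrable at zero, the right-hand side is a contraction of a small ball, provided that $|w(k)|_X\le\rho$. Here $L$ and $\rho$ do not depend on $k$.

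So $w(k)\mapsto w(k+1)$ is holomorphic and uniformly bounded on a fixed ball. Its linear part is the time-one operator of the linearized equations. The same formula gives $|\mathcal A^{\beta'}w(k+1)|_H\le C$ on that ball.

By Remark 3.2 and Corollary 4.5, there is $\varepsilon\in(0,\rho)$ such that $w$ leaves $B_\varepsilon\subset X$ at an integer time for arbitrarily small initial data. At the first such time $n$ we have $|w(n-1)|_X\le\varepsilon$. Therefore, by interpolation,
$$\varepsilon<|\mathcal A^\beta w(n)|_H\le|w(n)|_H^{1-\beta/\beta'}\,|\mathcal A^{\beta'}w(n)|_H^{\beta/\beta'}\le C|w(n)|_H^{1-\beta/\beta'}.$$
This bounds $|w(n)|_H$ from below. \finish

\section*{Appendix. Proof of Theorem 5.3}

We replace the prescribed schedule of (5.1) by a clock that slows down.

\head{Step 1.} The phase space is $(\mathbb R/4\mathbb Z)\times(-1/2,1/2)\times\mathbb R^2$, with coordinates $(\theta,z,x,y)$. For $i=0,1,2,3$, let $\varphi_i$ be the $4$-periodic function equal to $\varphi(\theta-i)$ on $[0,4]$. Consider the system
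$$
\begin{aligned}
\dot\theta&=z, &\qquad \dot x&=\varphi_3(\theta)x-z\varphi_2(\theta)y,\\
\dot z&=-z^3, & \dot y&=\big((R-1)\varphi_1(\theta)-2R\varphi_3(\theta)\big)y+G.
\end{aligned}
\eqno(A.1)
$$
For $z>0$ and $0\le\theta<4$ put $W=1/z-\theta$. If $z>0$ and $0\le\theta\le1$, then $W>1$, and we define
$$G=z\varphi_0(\theta)\,\zeta(W)\,x\,\psi\big(x/\rho(W)\big),\qquad
\zeta(W)=e^{-(R-1)(W+3/2)},\qquad \rho(W)=\frac{e^{-W}}W.$$
Elsewhere $G=0$.

We have $x\psi(x/\rho)=x+\rho h_0(x/\rho)$, where $h_0$ has compact support. Differentiation in $x$ costs at most a factor $1/\rho$, and differentiation in $\theta$ or $z$ costs at most a power of $W$. So, for bounded $x$, the derivatives of $G$ of order $j$, $1\le j\le r$, are $O(W^Ne^{-(R-j)W})$ for some $N$. These derivatives and $G$ itself tend to zero uniformly as $z\to0+$. Hence the vector field is $C^r$.

\head{Step 2.} For $z>0$ we have $(1/z)^{\displaystyle\cdot}=z=\dot\theta$. Thus $W$ is constant during each revolution of $\theta$ and increases by $4$ at its end. Also $dt=(W+\theta)\,d\theta$. By the symmetry of $\varphi$, the four quarters of a revolution act as follows:
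\begin{enumerate}
\item $y$ increases by $\zeta(W)\,x\,\psi(x/\rho(W))$;
\item $y$ is multiplied by $1/\zeta(W)$;
\item $x$ is replaced by $x-y$;
\item $x$ is multiplied by $e^{W+7/2}$, and $y$ by $e^{-2R(W+7/2)}$.
\end{enumerate}

Put $\varepsilon(W)=100/(W-4)$, and let $W$ be large. Suppose that at the start of a revolution
$$|x|\le\varepsilon(W),\qquad |y|\le\zeta(W)\rho(W). \eqno(A.2)$$
Exactly as in the proof of Theorem 5.1, after three quarters we have $|x|\le3\rho(W)$ and $|y|\le2\varepsilon(W)\le1$. At the end of the revolution,
$$|x|\le3e^{7/2}/W\le\varepsilon(W+4),\qquad |y|\le e^{-2R(W+7/2)}\le\zeta(W+4)\rho(W+4).$$
So (A.2) is reproduced. Throughout the revolution, $\max(|x|,|y|)\le3\varepsilon(W)$.

\head{Step 3.} Take the trajectory through $(0,z_0,0,0)$ with small $z_0>0$. It is relatively compact. All $\varphi_i$ vanish near $\theta=0$, so Step 2 applies to all initial points in a neighborhood of this point. On that neighborhood $(x,y)\to0$ uniformly as $t\to\infty$.

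The clock is given by
$$1/z(t)=\sqrt{2t+z(0)^{-2}},\qquad \theta(t)=\theta(0)+1/z(t)-1/z(0).$$
The difference of the values of $1/z$ on two solutions does not increase in absolute value. So the clocks of nearby solutions stay uniformly close. With continuous dependence on finite intervals, this proves stability.

\head{Step 4.} Along our trajectory the variational equation is block diagonal, with blocks
$$\begin{pmatrix}0&1\\0&-3z^2\end{pmatrix},\qquad
\begin{pmatrix}\varphi_3&-z\varphi_2\\0&(R-1)\varphi_1-2R\varphi_3\end{pmatrix}.$$
A revolution lasts $4W+8$, which is $o(t)$, and the time integral of $\varphi_i$ over it is $W+i+1/2$. So each $\varphi_i$ has mean value $1/4$, while $z\to0$. By Theorem 2.4 the equation is regular, with exponents $1/4$, $0$, $0$ and $-(R+1)/4$.

The Cauchy matrix of the first block has norm at most $C(1+t-s)$. Therefore, for every $\delta>0$,
$$u=(R-1)\varphi_1+\varphi_3+z\varphi_2+\delta$$
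is an upper function. Its mean value is $R/4+\delta$. Hence $\Omega\le R/4=R\lambda$. \finish

\end{document}
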